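# The log minimal model program for hyperelliptic curves: Zariski decompositions and dense critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Zariski decomposition of $13\lambda-(2-\alpha)\delta$ on the moduli space $\overline H_g$ of stable hyperelliptic curves, for every $g\ge3$ and every rational $\alpha\le1$ for which it is big. This proves Hyeon's conjectural formulas for the divisorial contractions and determines all critical values, including the flips. The critical values do not stabilize as $g$ grows: every rational number in $(3/8,33/62]$ is critical for all large $g$. We also show that $\overline M_g$ has a critical value in $[45/68,2/3)$ for every odd $g\ge5$.

## 1. Introduction

We work over $\mathbb C$. Let $L_\alpha$ be the restriction of $K_{\overline{\mathcal M}_g}+\alpha\delta=13\lambda-(2-\alpha)\delta$ to $\overline H_g$, and put
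$$\overline H_g(\alpha)=\operatorname{Proj}\bigoplus_N H^0(\overline H_g,\lfloor NL_\alpha\rfloor),\qquad \frac{3g+8}{8g+4}<\alpha\le1 .$$
A number $\alpha_0$ in the interior of this range is *critical* if the birational map $\overline H_g\dashrightarrow\overline H_g(\alpha)$ is not constant for rational $\alpha$ in any neighbourhood of $\alpha_0$. Critical values of $\overline M_g$ are defined in the same way.

### Previous results

Put $n=2g+2$ and $X=\overline M_{0,n}$, so that $\overline H_g=X/S_n$. Let $\Delta_S=\Delta_{S^c}$ be the boundary divisors of $X$, and let $B_k$ be the sum of the distinct $\Delta_S$ with $|S|=k$.

Hyeon and Lee [HL] proved that $B_3,B_4,B_5$ are contracted in succession. Hyeon [Hy, Proposition 1] *postulated* that the program continues to obey the Hassett–Keel principle. From this he derived the conjectural critical values
$$\alpha_k=\frac{3k^2+10k-21}{8k^2-8k-4}\quad(k\text{ odd}),\qquad \alpha_k=\frac{3k+16}{8k+8}\quad(k\text{ even}),$$
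a conjectural discrepancy formula, and the final model. Fedorchuk [F1] constructed a sequence of divisorial contractions for related spaces of hyperelliptic covers, using different log canonical divisors. Rulla [R] found necessary inequalities for a divisor on $X/S_n$ to be moving.

For $\overline M_g$, the program is known in all genera only down to values slightly below $2/3$ [HH1, HH2, AFSvdW]. It is complete for $g\le4$; see [ADLW]. Alper, Fedorchuk and Smyth [AFS, Table 3] predicted the critical values down to $5/9$, with $19/29$ following $2/3$. Tasin and Viviani [TV] study the program through $\Theta$-stability and also formulate a prediction for the next threshold.

### New results

Assume $g\ge3$. We use the increasing change of parameter
$$\epsilon=\frac{8\alpha-3}{16-8\alpha},\qquad \alpha=\frac{3+16\epsilon}{8+8\epsilon},\qquad \frac1{2g}<\epsilon\le\frac58 .$$
By the Cornalba–Harris relation [CH], the pullback of $L_\alpha/(2-\alpha)$ to $X$ is
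$$D=D_\epsilon=(1+\epsilon)\psi-\sum_{k=2}^{g+1}f(k)B_k,\qquad f(k)=\begin{cases}2&k\text{ even},\\ \tfrac32+\epsilon&k\text{ odd}.\end{cases}$$
Put
$$\mu_k=(k-2)(1-k\epsilon)\quad(k\text{ even}),\qquad \mu_k=k-\tfrac32-(k-1)^2\epsilon\quad(k\text{ odd}).$$

Let $T$ be the dual tree of a point of $X$. Its *legs* are the markings and its *edges* are the nodes. Each edge divides $[n]$ into two *sides*. For $x\in\mathbb R^{E(T)}$, write $x_S=x_{S^c}$ for the coordinate of the edge with sides $S,S^c$. Define the polyhedron $\Pi_T(\epsilon)\subset\mathbb R^{E(T)}$ by the following inequalities.

* **(A)** For every side $S$: $\;x_S\ge0$ and $x_S\ge\mu_{|S|}$.
* **(B)** For sides $R\subset S$ with $|R|$ odd and $m=|S\setminus R|\ge2$:
$$(m-1)x_R+x_S\ge\lfloor m/2\rfloor\,\bigl(1-4\lceil m/2\rceil\epsilon\bigr).$$
* **(C)** For pairwise disjoint odd sides $R_1,R_2,R_3$, with $m=n-\sum|R_i|$:
$$x_{R_1}+x_{R_2}+x_{R_3}\ge\tfrac12-2(m+1)\epsilon .$$

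Fix a rational $\epsilon$, and choose $N$ so that every $N\Pi_T$ has integral vertices. Near a point with dual tree $T$, let $\tau_e$ be local equations of the boundary divisors. Let $\mathcal I_N$ be the ideal sheaf generated there by the monomials $\prod\tau_e^{y_e}$ with $y\in N\Pi_T$ integral. Let $p:W\to X$ be its normalized blow-up, and define $F=F_\epsilon$ by $\mathcal I_N\mathcal O_W=\mathcal O_W(-NF)$.

**Theorem A.**

1. The divisor $p^*D-F$ is semiample, and its sufficiently divisible multiples have the same sections as those of $D$. Thus $\overline H_g(\alpha)$ is the $S_n$-quotient of the image of $W$ under $p^*D-F$.
2. A value $\alpha_0$ is critical if and only if the corresponding $\epsilon_0$ is the first coordinate of a vertex of
$$\widehat\Pi_T=\{(\epsilon,x):\epsilon\ge0,\ x\in\Pi_T(\epsilon)\}$$
for some $T$.

**Corollary B.**

1. For $3\le k\le g+1$, the divisor $B_k$ is contracted in $\overline H_g(\alpha)$ if and only if $\alpha\le\alpha_k$.
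2. Write $D=\sum r_kB_k$. The moving part $p_*(p^*D-F)$ is
$$r_2B_2+\sum_{k\ge3,\ \alpha\le\alpha_k}\binom k2r_2B_k+\sum_{k\ge3,\ \alpha>\alpha_k}r_kB_k .$$
3. For $\alpha\le\alpha_{g+1}$ we have $\overline H_g(\alpha)\cong\mathbb P^{2g+2}/\!/SL_2$.
4. The stable base locus of $L_\alpha$ is the union of the $B_k$ with $k\ge3$ and $\alpha<\alpha_k$, and of the closures of the loci of curves having a component of genus $h\ge1$ attached exactly at
   * two Weierstrass points, if $\epsilon<1/(4h)$;
   * a Weierstrass point and a conjugate pair, if $\epsilon<1/(4h+4)$;
   * three Weierstrass points, if $\epsilon<1/(8h)$.

Parts 1–3 are Hyeon's formulas, now unconditional. His list of critical values, however, is far from complete. Put
$$\mathcal C_0=\Bigl\{\tfrac9{11},\tfrac7{10},\tfrac23,\tfrac{19}{29},\tfrac{17}{28},\tfrac{49}{83},\tfrac{42}{73},\tfrac59\Bigr\},\qquad \mathcal C_1=\Bigl\{\tfrac{45}{68},\tfrac7{12},\tfrac{149}{276}\Bigr\},$$
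$$\mathcal C_2=\mathbb Q\cap\Bigl(\bigl(\tfrac38,\tfrac{33}{62}\bigr]\cup\bigl[\tfrac{71}{133},\tfrac7{13}\bigr]\cup\bigl[\tfrac{58}{107},\tfrac6{11}\bigr]\Bigr).$$

**Theorem C.** Every critical value of every $\overline H_g$ lies in $\mathcal C_0\cup\mathcal C_1\cup\mathcal C_2$. Each element of $\mathcal C_0\cup\mathcal C_2$ is critical for all sufficiently large $g$. Each element of $\mathcal C_1$ is critical for all sufficiently large odd $g$, and for no even $g$.

The curves responsible for $45/68$ also affect $\overline M_g$.

**Theorem D.** For every odd $g\ge5$, the space $\overline M_g$ has a critical value in $[45/68,2/3)$.

Since $45/68>19/29$, the list in [AFS] is incomplete in every odd genus $g\ge5$.

We describe the models birationally and do not construct moduli functors for them. We do not claim that the density in Theorem C holds for $\overline M_g$.

We use Fedorchuk's description of boundary divisors by weighted graphs [F2]. The merging step in §4 is in the spirit of his "ascent of effectivity" [F3]. The new point is that the weights need only satisfy the local inequalities (A)–(C), so the method applies on the blow-up $W$.

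## 2. Preliminaries

We use the standard formulas [KM]
$$K_X=\psi-2\sum B_k,\qquad \psi=\sum\frac{k(n-k)}{n-1}B_k .$$
Put $t=1+\epsilon$. Then
$$r_k=t\,\frac{k(n-k)}{n-1}-f(k)\ \ge\ r_2=\frac{2((n-2)\epsilon-1)}{n-1}>0.$$
The ample class $\psi-\sum B_k$ is supported on the boundary, so $D$ is big. Moreover
$$D/t=K_X+\Bigl(2-\frac2t\Bigr)\sum_{k\text{ even}}B_k+\Bigl(1-\frac1{2t}\Bigr)\sum_{k\text{ odd}}B_k$$
is a klt adjoint divisor. Its section ring is therefore finitely generated [BCHM]. By [CH], $D$ is ample for $\epsilon>3/8$.

For $k\ge3$, the zero of $\mu_k$ corresponds to $\alpha_k$ and lies in $[1/k,1/(k-1))$. Put
$$a(k)=k(1+2\epsilon-\epsilon k)=2+(k-2)(1-\epsilon k).$$
Then $a(1)=t$ and $\mu_k=a(k)-f(k)$. Also
$$a(k)-a(n-k)=(n-2k)\bigl((n-2)\epsilon-1\bigr)>0\quad\text{for }k<n/2. \tag{1}$$

It is convenient to use the coordinates $\theta_S=f(|S|)+x_S$. We also put $\theta_S=t$ if $|S|\in\{1,n-1\}$. The inequalities become
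$$\theta_S\ge f(|S|),\qquad\theta_S\ge a(|S|), \tag{A}$$
$$\theta_S+(m-1)\theta_R\ge2m-m(m-1)\epsilon, \tag{B}$$
$$\theta_{R_1}+\theta_{R_2}+\theta_{R_3}\ge5-(2m-1)\epsilon. \tag{C}$$
We call $\theta$ *admissible* if they hold.

## 3. Forced vanishing

Each defining inequality has the form $\sum_{e\in E}c_ex_e\ge\rho$, where $|E|\le3$ and the $c_e$ are positive integers. Associate to it the ideal sheaves
$$\mathcal J_d=\sum_{y\in\mathbb N^E,\ \sum c_ey_e\ge d}\mathcal O_X\Bigl(-\sum y_e\Delta_e\Bigr).$$
Then $\mathcal I_N$ is the intersection of the $\mathcal J_{\lceil N\rho\rceil}$ over all the inequalities. In particular, it is a well-defined coherent ideal.

**Proposition 1.** If $ND$ is integral, every section of $ND$ lies in $\mathcal I_N\otimes\mathcal O(ND)$.

*Proof.* Fix an inequality with $\rho>0$, and put $Z=\bigcap_{e\in E}\Delta_e$. Given a nonzero section, take the largest $d$ for which it lies in $\mathcal J_d\otimes\mathcal O(ND)$. Since the boundary has simple normal crossings,
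$$\mathcal J_d/\mathcal J_{d+1}=\bigoplus_{\sum c_ey_e=d}\mathcal O_Z\Bigl(-\sum y_e\Delta_e\Bigr).$$
Hence $D(x)=D-\sum x_e\Delta_e$ is $\mathbb Q$-effective on $Z$ for some $x=y/N$ with $\sum c_ey_e=d$. It suffices to show that this $x$ satisfies the inequality.

We intersect $D(x)$ with curves covering a dense subset of $Z$, obtained by varying one component of the pointed curve. On such a curve, $-\Delta_e$ has the degree of the $\psi$-class at the node $e$ of the varying component.

Take $l\ge3$ general lines in $\mathbb P^2$ and the pencil of lines through a general point $o$. This gives a covering family of curves in $\overline M_{0,l+1}$. The $\psi$-degree is $1$ at $o$ and $l-2$ at each other point. Each pair of the other points collides once, and there are no further degenerations.

For (A), let $o$ be the node and let the other points be the $k=|S|$ markings in $S$. The degree of $D(x)$ is
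$$\theta_S+k(k-2)t-2\tbinom k2=\theta_S-a(k).$$

For (B), vary the middle component. Let $o$ be the node leading to $S^c$. The other $m+1$ points are the markings in $S\setminus R$ and the node leading to $R$. All collisions give even boundary divisors, so the degree is
$$\theta_S+(m-1)\theta_R+m(m-1)t-2\tbinom{m+1}2=\theta_S+(m-1)\theta_R-2m+m(m-1)\epsilon .$$

For (C), take three constant sections of $\mathbb P^1\times\mathbb P^1\to\mathbb P^1$ as the nodes, and $m$ general curves of bidegree $(1,1)$ as the markings. The $\psi$-degrees are $m$ at the nodes and $2m-1$ at the markings. There are $3m+m(m-1)$ collisions, all even. The degree is therefore
$$m\Bigl(\sum\theta_{R_i}-5+(2m-1)\epsilon\Bigr).$$

In each case the degree must be nonnegative, which is the required inequality. ∎

## 4. Constructing boundary divisors

Throughout this section $\epsilon\le1/4$, and all numbers are rational. We prove the following converse to Proposition 1.

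**Proposition 2.** Let $x\in\Pi_T$. There is a boundary $\mathbb Q$-divisor $D'\sim_{\mathbb Q}D$, not necessarily effective, with two properties. Its coefficients on the edges of $T$ are $x$. For every refinement $T'$ of $T$, its coefficients on the edges of $T'$ form a point of $\Pi_{T'}$.

### 4.1. Low sets

Fix an admissible $\theta$ on $T$. A *low set* is a singleton, or a side $R$ with $\theta_R<2$. For a singleton or an odd side $R$, define
$$\beta_R=2-\epsilon-\theta_R,\qquad b_R(k)=2+j(\beta_R-\epsilon j),\quad\text{where } j=k-|R|-1 .$$
Then $b_R(|R|)=\theta_R$ and $b_R(|R|+1)=2$. Inequality (B) says that $\theta_S\ge b_R(|S|)$. For a singleton $R$ we have $b_R=a$.

By (A), a low side $R$ is odd and satisfies
$$\epsilon|R|>1,\qquad\epsilon(n-|R|)>1,\qquad\beta_R\le\tfrac12-2\epsilon. \tag{2}$$
Consequently, for a low side $R$, $k\ge|R|$ and $z\ge0$,
$$b_R(k)\le2\quad\text{if }\epsilon(k-|R|)>\tfrac12, \tag{3}$$
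$$b_R(k+z)-b_R(k)=z(\beta_R-2\epsilon j)-\epsilon z^2\le\tfrac z2-\epsilon z^2. \tag{4}$$

If $S$ is a side, a singleton or the complement of a singleton, then
$$\theta_S\ge b_R(|S|)\quad\text{for every low set }R\subset S. \tag{5}$$
For $|S|<n-1$ this follows from (A) and (B). For $|S|=n-1$ and $R$ a singleton, it follows from (1). For $|S|=n-1$ and $R$ a side, (2) gives $j>1/\epsilon-2\ge2$ and $\beta_R-\epsilon j<-1/2$, so $b_R(n-1)<1$.

Say that a number is *good for* $S\subset[n]$ if it is at least $2$ and at least $b_R(|S|)$ for every low set $R\subset S$.

**Lemma 3.** Extend $\theta$ to a refinement of $T$ so that the value on each new edge is good for both of its sides. Then the extension is admissible and has the same low sets.

*Proof.* No new side is low. Inequality (A) follows by taking $R$ to be a singleton. An instance of (C) involving a new edge has left side at least $2+\frac32+\frac32=5$.

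Consider (B). If $R$ is low, it holds by admissibility or by goodness. If $\theta_R\ge2$ and $\theta_S\ge2$, then $\beta_R<0$, so $b_R(|S|)\le2\le\theta_S$.

Finally suppose $\theta_R\ge2>\theta_S$. Then $S^c$ is low, so (B) holds for $S^c\subset R^c$. This implies (B) for $R\subset S$, because $\theta_S+(m-1)\theta_R\ge\theta_R+(m-1)\theta_S$. ∎

### 4.2. One vertex

A vertex of $T$ partitions $[n]$ into *parts* $P_1,\dots,P_r$, each a side or a singleton. Put $z_i=|P_i|$ and $\theta_i=\theta_{P_i}$.

A *weighting* assigns a number $w_{ij}=w_{ji}$, of any sign, to each pair of distinct parts. Its *cut function* on unions of parts is
$$Q(S)=\sum_{P_i\subset S,\ P_j\not\subset S}w_{ij}.$$
A union $S$ is *proper* if $S$ and $S^c$ each contain at least two parts. A low set contained in a proper union lies in a single part.

Let $\omega_{i;j,l}$ be the weighting with $w_{ij}=w_{il}=\frac12$, $w_{jl}=-\frac12$ and all other weights zero. Its cut function is $1$ if the cut separates $P_i$ from both $P_j$ and $P_l$, and $0$ otherwise. By adding a positive multiple of it we can *raise* $Q(P_i)$. This changes the value on no other part and decreases no cut.

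**Lemma 4.** At every vertex there is a weighting such that $Q(P_i)=\theta_i$ for all $i$, and $Q(S)$ is good for $S$ for every proper union $S$.

*Proof.* We use induction on $r$, over all trees and all admissible $\theta$. For $r=3$ there are no proper unions, and the three equations can be solved. Let $r\ge4$, and order the parts so that $z_1\le\dots\le z_r$.

**Case 1: $\epsilon(z_1+z_2)\le1$.** Put $G=P_1\cup P_2$ and $k=|G|\le n/2$.

*The number $a(k)$ is good for $G$ and for $G^c$.* We have $a(k)\ge2$. By (2), the only low sets in $G$ are singletons. Singletons in $G^c$ are handled by (1).

Let $R\subset G^c$ be a low side, and put $j=n-k-|R|-1$. We must show
$$j(\beta_R-\epsilon j)\le(k-2)(1-\epsilon k).$$
The set $G^c\setminus R$ contains a whole part, so $j+1\ge k/2$. We may assume $\epsilon j<\beta_R$. Then (2) gives
$$1-\epsilon k\ge1-2\epsilon(j+1)\ge2(\beta_R-\epsilon j)$$
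and
$$k+j+1=n-|R|>1/\epsilon>2j+4.$$
Thus $k-2>j$, and the required inequality follows.

*Merging two parts.* Add to $T$ an edge with side $G$ and value $a(k)$. By Lemma 3 the result is admissible. Induction gives a weighting $w^+$ on $G,P_3,\dots,P_r$, with cut function $Q^+$. Together with (5), it gives
$$Q^+(V)\ge b_R(|V|) \tag{6}$$
for every union $V\ne\emptyset,[n]$ of these parts and every low set $R\subset V$.

Define
$$w_{12}=\epsilon z_1z_2,\qquad w_{il}=\frac{z_i}{k}\,w^+_{Gl}\quad(i\le2<l),$$
and keep the other weights. For $i=1,2$ we get $Q(P_i)=a(z_i)\le\theta_i$. On unions that do not separate $P_1$ from $P_2$ we have $Q=Q^+$, so the required conditions hold for them.

Any other proper union has the form $S=U\cup P_i$ with $i\le2$, where $U$ and $U'=G^c\setminus U$ are nonempty unions of parts. We have $Q(S)=q(z_i)$, where
$$q(z)=\Bigl(1-\frac zk\Bigr)Q^+(U)+\frac zk\,Q^+(U\cup G)+\epsilon z(k-z).$$
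For a low set $R\subset U$, the function $q(z)-b_R(|U|+z)$ is affine in $z$. By (6) it is nonnegative at $0$ and $k$, hence on $[0,k]$. This also handles the low sets in $P_i$: they are singletons, and all singletons have the same function $b_R$.

It remains to show that $q(z_i)\ge2$. If $q(0)=Q^+(U)<2$, then $U$ is a single low part, and $q(1)\ge b_U(|U|+1)=2$. So $q\ge2$ at $0$ or at $1$. The same argument with $U'$ shows that $q\ge2$ at $k$ or at $k-1$. Since $q$ is concave and $1\le z_i\le k-1$, we get $q(z_i)\ge2$.

Raising $Q(P_1)$ and $Q(P_2)$ to $\theta_1$ and $\theta_2$ completes this case.

**Case 2: $\epsilon(z_1+z_2)>1$.** For $i\ge2$ we have $\epsilon z_i>\frac12$, so $P_i$ is a side and $\theta_i\ge\frac32$. Every proper union has $a(|S|)<2$. By (3), the number $2$ is therefore good for every proper union, except possibly for the unions $P_1\cup P_i$ when $\epsilon z_1\le\frac12$.

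**Case 2a: $\epsilon z_1>\frac12$.** Give every pair the weight $3/(2(r-1))$. Each part then has cut $\frac32$, and each proper union has cut at least $3(r-2)/(r-1)\ge2$. Raise the values on the parts to the $\theta_i$.

In the remaining cases put $z=z_1\le1/(2\epsilon)$. Then $P_1$ contains no low side, and $\theta_1\ge a(z)\ge1$.

**Case 2b: $r\ge5$.** Apply the construction of Case 2a to $P_2,\dots,P_r$. Add $\theta_1$ times the average of the weightings $\omega_{1;j,l}$. All parts now have the correct value. Every proper union other than the $P_1\cup P_i$ and their complements has cut at least $2$. Finally,
$$Q(P_1\cup P_i)=\theta_i+\frac{r-3}{r-1}\theta_1\ge\theta_i+\frac{a(z)}2 .$$
This is at least $2$, and at least $\theta_i+z/2-\epsilon z^2$. By (4) and (5) it is good for $P_1\cup P_i$.

**Case 2c: $r=4$.** The only linear relation among the seven cuts is
$$\sum_{i=2}^4Q(P_1\cup P_i)=\sum_{i=1}^4Q(P_i).$$
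Let $\theta_i+d_i$ be the least number that is good for $P_1\cup P_i$. It suffices to prove that $d_2+d_3+d_4\le a(z)$.

Call $i$ *active* if $\theta_i+d_i=b_{R_i}(z_i+z)$ for some low side $R_i\subset P_i$. In that case (4) and (5) give, with $j_i=z_i-|R_i|-1$,
$$d_i\le z(\beta_{R_i}-2\epsilon j_i)-\epsilon z^2\le\tfrac z2-\epsilon z^2 .$$

Suppose all three indices are active. Apply (C) to the $R_i$, with $m=z+3+\sum j_i$. It says that $\sum\beta_{R_i}\le1+(2m-4)\epsilon$. Hence
$$\sum d_i\le z\bigl(1+2\epsilon(z+1)\bigr)-3\epsilon z^2=a(z).$$

If $i$ is not active, then $d_i=2-\theta_i$, and we claim that $d_i\le\epsilon z$. This is clear if $\theta_i\ge2$. Otherwise $P_i$ is a low side with $b_{P_i}(z_i+z)<2$. Then $\beta_{P_i}<\epsilon(z-1)$, so $d_i=\beta_{P_i}+\epsilon<\epsilon z$.

Since $a(z)\ge z(\frac12+2\epsilon)\ge4\epsilon z$, every $d_i$, active or not, is at most $(a(z)-\epsilon z)/2$. If some index is not active, then one $d_i$ is at most $\epsilon z$, and again $\sum d_i\le a(z)$. ∎

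### 4.3. Proof of Proposition 2

Choose a weighting as in Lemma 4 at each vertex of $T$. For distinct $i,j\in[n]$, consider the path between the legs $i$ and $j$. At each vertex on the path, take the weight of the two parts containing $i$ and $j$. Let $\widetilde w_{ij}$ be the product of these weights, divided by the product of the $\theta_e$ over the edges of the path.

At each vertex, the weights involving a given edge $e$ sum to $\theta_e$. Summing from the legs inward therefore gives
$$\sum_{i\in P,\ j\in P'}\widetilde w_{ij}=w_{PP'}$$
for any two parts $P,P'$ at any vertex. So the cut function $\widetilde Q$ of $\widetilde w$ extends the cut functions at all the vertices. In particular, $\widetilde Q(\{i\})=t$.

Now use the relations $\psi_i+\psi_j\sim\sum_{i\in S,\,j\notin S}\Delta_S$ with multiplicities $\widetilde w_{ij}$, as in [F2]. They give
$$D\sim_{\mathbb Q}D':=\sum_{\{S,S^c\}}\bigl(\widetilde Q(S)-f(|S|)\bigr)\Delta_S .$$
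The coefficients of $D'$ on $T$ are $x$. Every new side of a refinement of $T$ is a proper union at some vertex of $T$, so Lemma 3 finishes the proof. ∎

## 5. Proofs of Theorem A and Corollary B

**Proof of Theorem A(1).** If a point of $X$ has dual tree $T$ and $x\in\Pi_T$ is rational, then
$$p^*\Bigl(\sum x_e\Delta_e\Bigr)\ge F \tag{7}$$
over a neighbourhood of that point. This holds for the vertices of $\Pi_T$ by definition, and in general by convexity. Proposition 1, applied to multiples of $N$, now shows that $D$ and $M=p^*D-F$ have the same sections in sufficiently divisible degrees.

We show that $M$ is nef, first for $\epsilon\le1/4$. Let $C\subset W$ be an irreducible curve, let $w$ be a general point of $C$, and let $T$ be the dual tree of $p(w)$. The invertible ideal $\mathcal I_N\mathcal O_W$ is generated at $w$ by one of its monomial generators. Let $Nx$ be its exponent, and take $D'$ from Proposition 2.

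The divisor $p^*D'-F$ is zero near $w$. Every point of $p(C)$ has a dual tree refining $T$, so by (7) this divisor is effective near all of $C$. Hence $M\cdot C\ge0$.

For $\epsilon\ge1/4$, the only right-hand side in (A)–(C) that can be positive is $\mu_3$. Thus $W=X$ and $M=D-\max(0,\mu_3)B_3$. This is nef for $\epsilon\ge3/8$ by [CH]. On $[1/4,3/8]$ it is affine in $\epsilon$ and nef at both ends, so it is nef there too.

A nef and big divisor with finitely generated section ring on a normal projective variety is semiample [L, Theorem 2.3.15]. By §2 this applies to $M$. ∎

**Proof of Theorem A(2).** Let $Y_\epsilon$ be the Proj of the section ring of $D_\epsilon$. It is the normalization of $\overline H_g(\alpha)=Y_\epsilon/S_n$ in $\mathbb C(X)$, so the two families have the same critical values. Since adding $F$ to $M$ gives no new sections, $F$ is exceptional over $Y_\epsilon$.

Let $v$ be a divisorial valuation whose centre has generic dual tree $T$, and put $\ell_e=v(\Delta_e)$. Then
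$$v(F_\epsilon)=\Phi_\ell(\epsilon):=\min_{x\in\Pi_T(\epsilon)}\langle\ell,x\rangle .$$
Up to scaling, every positive rational $\ell$ arises from a monomial valuation.

The function $\Phi_\ell$ is convex and piecewise affine. A break at $\epsilon_0$ gives a face of $\widehat\Pi_T$ contained in $\{\epsilon=\epsilon_0\}$, and hence a vertex there. Conversely, a vertex is the unique minimum of some rational linear form $\kappa\epsilon+\langle\ell,x\rangle$. Necessarily $\ell>0$, and $\Phi_\ell$ breaks at the first coordinate of that vertex.

Suppose no vertex lies over an open interval $I$. Then $F_\epsilon$ is affine on $I$ along every valuation. For rational $\epsilon_1<\epsilon<\epsilon_2$ in $I$, the divisor $M_\epsilon$ is thus a positive combination of the semiample divisors $M_{\epsilon_1}$ and $M_{\epsilon_2}$ on a common resolution. The curves it contracts do not depend on $\epsilon$, so neither does $Y_\epsilon$.

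Conversely, suppose $Y_\epsilon=Y$ on an interval. On a common resolution of $X$ and $Y$, the divisor $F_\epsilon$ is exceptional over $Y$ and numerically equivalent to $p^*D_\epsilon$ over $Y$. By the negativity lemma these properties determine it. So it is affine in $\epsilon$, and no $\Phi_\ell$ has a break. ∎

**Proof of Corollary B.** By (1), the coefficient of $B_k$ in $p_*F$ is $\max(0,\mu_k)$. A direct calculation gives $r_k-\mu_k=\binom k2r_2$, which proves part 2.

The class $\sum\binom k2B_k$ is the pullback of an ample class on $(\mathbb P^1)^n/\!/SL_2$ [Hy, §2]. Since the $\alpha_k$ decrease, part 3 follows.

By Theorem A(1), the stable base locus is the zero set of $\mathcal I_N$. This is the union of the strata belonging to inequalities with positive right-hand side. Taking $m=2h$ and $m=2h+1$ in (B), and $m=2h-1$ in (C), gives part 4.

For part 1, if $\alpha<\alpha_k$, then $B_k$ appears in $F$ and is contracted. If $\alpha=\alpha_k$, it is not in the base locus and is covered by the curves of §3, which have $D$-degree zero. So it is again contracted. If $\alpha>\alpha_k$, then $D_\epsilon$ is a positive combination of an ample class and some $D_{\epsilon'}$ whose stable base locus does not contain $B_k$. Hence $B_k$ is not contracted. ∎

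## 6. Proof of Theorem C

Call $x\in\Pi_T(\epsilon_0)$ *rigid* if the inequalities that are tight at $(\epsilon_0,x)$, regarded as linear equations in $(\epsilon,x)$, force $\epsilon=\epsilon_0$. By Theorem A(2), $\epsilon_0$ is critical if and only if some tree has a rigid point.

In the parameter $\epsilon$, the three sets are
$$\mathcal C_0=\Bigl\{\tfrac38,\tfrac14,\tfrac7{32},\tfrac5{24},\tfrac16,\tfrac{11}{72},\tfrac9{64},\tfrac18\Bigr\},\qquad\mathcal C_1=\Bigl\{\tfrac3{14},\tfrac5{34},\tfrac7{62}\Bigr\},$$
$$\mathcal C_2=\mathbb Q\cap\Bigl(\bigl(0,\tfrac3{28}\bigr]\cup\bigl[\tfrac{13}{120},\tfrac{17}{152}\bigr]\cup\bigl[\tfrac{11}{96},\tfrac{15}{128}\bigr]\Bigr).$$
Put $u=1-4\epsilon$ and $c=\frac12-4\epsilon$. Inequality (B) for $m=2,3,4$ and inequality (C) for $m=1$ read
$$x_R+x_S\ge u,\qquad2x_R+x_S\ge2c,\qquad3x_R+x_S\ge4c,\qquad\sum x_{R_i}\ge c. \tag{8}$$
All other instances of (B) and (C) have nonpositive right-hand side for $\epsilon\ge1/12$, and negative right-hand side for $\epsilon>1/12$. For any $\epsilon$, the right-hand sides are nonpositive when $m\ge1/(2\epsilon)$. We also record
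$$\mu_5=\tfrac72-16\epsilon,\qquad\mu_7=\tfrac{11}2-36\epsilon,\qquad\mu_9=\tfrac{15}2-64\epsilon .$$

### 6.1. The isolated values

At the zero of $\mu_k$, the point $x=0$ on a one-edge tree with a side of size $k\le g+1$ is rigid. For $3\le k\le8$ this gives all of $\mathcal C_0$ except $5/24$ and $9/64$.

Those two values solve $\mu_k=u$ for $k=5$ and $k=7$. Take two edges with nested sides of sizes $k$ and $k+2$, and values $u$ and $0$. For $g\ge k+1$ this point lies in $\Pi_T$, since $\mu_j<0$ for $j\ge k+2$. It is rigid.

The values in $\mathcal C_1$ solve $2\mu_k=u$ for $k=5,7,9$. Let $g\ge k$ be odd. Take nested sides of sizes $k,k+2,\dots,n-k$, and give every edge the value $u/2$. Inequalities (A) and (B) hold, and (C) does not occur. The tight equations say that both end values are $\mu_k$ and that consecutive values sum to $u$. The number of steps, $g+1-k$, is odd, so these equations force $2\mu_k=u$.

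### 6.2. The intervals

Fix $\epsilon_0\in\mathcal C_2$, and note that $c(\epsilon_0)>0$. We build a tree all of whose edges are odd. Each edge is labelled by an affine function of $\epsilon$ that is forced by the tight equations. The point $x$ is obtained by evaluating the labels at $\epsilon_0$.

An *end* is a vertex with one edge and an odd number of legs. It is *large* if it has at least $1+1/\epsilon_0$ legs. A *source* is a path that starts at an end and finishes with an edge not yet attached, as in this table.

| Range of $\epsilon_0$ | End | Legs at later vertices | Edge labels |
|---|---|---|---|
| $(0,1/12]$ | large | $6$ | $\frac12-6\epsilon,\ \ \frac12-6\epsilon$ |
| $(1/12,3/28]$ | large | $4,\ 2$ | $0,\ \ 4c,\ \ u-4c$ |
| $[13/120,17/152]$ | 9 legs | $2$ | $\mu_9,\ \ u-\mu_9$ |
| $[11/96,15/128]$ | 9 legs | none | $\mu_9$ |

In each row the last label $d$ satisfies $0\le d(\epsilon_0)\le4c(\epsilon_0)$. If $d(\epsilon_0)>c(\epsilon_0)$, which never happens in the first row, append a vertex with four legs and an edge labelled $(4c-d)/3$, and call this new label $d$. Now
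$$0\le d(\epsilon_0)\le c(\epsilon_0).$$
In every case $d(1/8)\ne0=c(1/8)$, so $c$ and $d$ are linearly independent functions.

Inequality (B) holds between consecutive edges of a source. Nonconsecutive edges occur only when $\epsilon_0>1/12$, and they have $m\ge6$, so (B) holds for them too. In the first row, the two tight instances of (B) with $m=6$ force both labels. In the other rows, (A) forces the first label and (B) forces the rest in turn.

A *junction* is a vertex with three edges and one leg. Define *branches* recursively.

* A source is a branch with output $d$.
* A large end whose edge is labelled $0$ is a branch with output $0$.
* If two branches have outputs $h_1,h_2$ with $h_1+h_2\le c$ at $\epsilon_0$, attach them to a junction. Label its third edge $c-h_1-h_2$. This is a branch with that output, which is forced by (C).

Thus $c$ is an output. If $h_1,h_2$ are outputs with $h_1\ge h_2$ at $\epsilon_0$, then so is
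$$h_1-h_2=c-(c-h_1)-h_2 .$$
Run the subtractive Euclidean algorithm on the pair $(c,d)$, comparing values at $\epsilon_0$. These values are rational, so it terminates. The pair stays linearly independent throughout. We obtain a branch whose output $h$ is a nonzero affine function with $h(\epsilon_0)=0$.

Attach a large end to the output edge. The tight inequality $x\ge0$ on that edge forces $h(\epsilon)=0$, and hence $\epsilon=\epsilon_0$. It remains to check that $x\in\Pi_T(\epsilon_0)$. Note that every end has at least $1/(2\epsilon_0)$ legs.

* **(A)** A side containing a large end has $\mu_{|S|}\le0$. Other sides occur only in the last two rows. Such a side either has size $9$ and value $\mu_9$, or has size at least $11$ and $\mu_{|S|}<0$.
* **(B)** Edges in the same source were checked above. Otherwise the path between the two edges passes through a junction. Then $S\setminus R$ contains an end, and the right-hand side is nonpositive.
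* **(C)** The paths joining the three edges meet at a junction. We may assume that the complement of the three sides contains no end. Then each of the edges is incident to that junction or lies in a source attached to it. If all three are incident, equality holds. If not, then $m\ge3$, and the right-hand side is negative in the last three rows. In the first row the labels are constant along a source, so the left side is still $c$, which suffices.

So $x$ is rigid. Adding two legs to a large end increases $g$ by one and preserves all these properties. Hence $\epsilon_0$ is critical for all large $g$.

### 6.3. There are no other values

Suppose $\epsilon_0\notin\mathcal C_0\cup\mathcal C_2$, and suppose also that $\epsilon_0\notin\mathcal C_1$ if $g$ is odd. Vertices are rational, so we may assume that $\epsilon_0$ is rational. Then $\epsilon_0>3/28$. Given $x\in\Pi_T(\epsilon_0)$, we extend it to an affine function $x(\epsilon)$ satisfying all the tight equations.

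We have $\mu_k(\epsilon_0)\ne0$ for $k\ge3$, and $\mu_k(\epsilon_0)<0$ for $k\ge10$. By (1), a tight instance of (A) on an edge says either $x_e=0$ or $x_e=\mu_k>0$, where $k$ is the size of the smaller side. In the second case call the edge *pinned*. The only other inequalities that can be tight are those in (8).

If $\epsilon_0>1/4$, none of (8) is tight, and we extend each coordinate separately. So assume $\epsilon_0<1/4$. Put $u_0=u(\epsilon_0)$ and $\gamma=\max(0,c(\epsilon_0))$. Since $\epsilon_0>3/28$, we have $8\gamma<u_0$. Call an edge

* *small* if $x_e\le4\gamma$;
* *middle* if it is odd and $4\gamma<x_e<u_0-4\gamma$;
* *cosmall* if it is odd and $u_0-4\gamma\le x_e\le u_0$.

A tight instance of the first inequality in (8) joins a small edge to a cosmall edge, or joins two middle edges. A tight instance of any of the other three involves only small edges.

*No pinned edge is small or cosmall.* For even $k$, the numbers $\mu_4,\mu_6,\mu_8$ all exceed $4c$ when $c>0$. Next, $\mu_3>u$. For $k=5,7,9$, the condition $0<\mu_k\le u$ defines the disjoint intervals
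$$\bigl[\tfrac5{24},\tfrac7{32}\bigr),\qquad\bigl[\tfrac9{64},\tfrac{11}{72}\bigr),\qquad\bigl[\tfrac{13}{120},\tfrac{15}{128}\bigr). \tag{9}$$
On the first two we have $\gamma=0$, and the left endpoints belong to $\mathcal C_0$. On the third, $\mu_9\le4c$ means $\epsilon\ge11/96$, while $\mu_9\ge u-4c$ means $\epsilon\le17/152$. Both possibilities lie in $\mathcal C_2$. This proves the claim.

Since $\epsilon_0\ne1/8$, we can set
$$x_e(\epsilon)=x_e\frac{c(\epsilon)}{c(\epsilon_0)}\quad(e\text{ small}),\qquad x_e(\epsilon)=u(\epsilon)-(u_0-x_e)\frac{c(\epsilon)}{c(\epsilon_0)}\quad(e\text{ cosmall}).$$
This preserves every tight equation involving these edges. An edge in none of the three classes occurs in no tight instance of (8). We give it the value $\mu_k(\epsilon)$ if it is pinned, and keep it constant otherwise.

It remains to treat the middle edges. An odd side $R$ lies in at most one side of size $|R|+2$. Indeed, two such sides would cover $[n]$, and their complements would be odd sides of size at most $2$. The tight equations $x_R+x_S=u$ therefore organize the middle edges into chains of nested sides, with sizes increasing by two. The equations along a chain leave one free parameter, so a chain with at most one pinned edge extends.

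The intervals (9) are disjoint, so all pinned middle edges have the same $k\in\{5,7,9\}$. A chain thus has at most two pinned edges, at sizes $k$ and $n-k$. They are $g+1-k$ steps apart. If $g$ is even, this number is even, and the two conditions agree for all $\epsilon$. If $g$ is odd, two pinned edges would give $2\mu_k(\epsilon_0)=u_0$, that is, $\epsilon_0\in\mathcal C_1$, which we excluded.

So $x$ is not rigid. This completes the proof of Theorem C. ∎

## 7. Proof of Theorem D

We use the following result of [AFSvdW]. Let $\mathcal U$ be the stack of curves of genus $g$ with ample dualizing sheaf and only $A_1,\dots,A_4$ singularities that contain none of the following:

* an elliptic tail attached at an $A_1$, $A_3$ or $A_4$ point;
* an elliptic chain with each of its two ends attached at an $A_1$ or $A_4$ point;
* a Weierstrass chain attached at an $A_1$ point.

For $\alpha$ slightly below $2/3$, the good moduli space of $\mathcal U$ is $\overline M_g(\alpha)$. Its polarization pulls back to $13\lambda-(2-\alpha)\delta$, where $\delta=12\lambda-\kappa$.

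Let $g\ge5$ be odd. Choose $a_1,a_2\in H^0(\mathbb P^1,\mathcal O(10))$ with simple zeros and no common zero. Let $Z_i\to\mathbb P^1$ be the family of genus two curves $y^2=x^5+a_i$, where $x$ and $y$ take values in $\mathcal O(2)$ and $\mathcal O(5)$.

The section $\sigma_i$ at infinity has local parameter $x^2/y$, so $\sigma_i^2=-1$. The forms $dx/y$ and $x\,dx/y$ show that the Hodge bundle is $\mathcal O(3)\oplus\mathcal O(1)$. They also show that $\omega_{Z_i/\mathbb P^1}\sim2\sigma_i+3\phi$, where $\phi$ is a fibre.

Between $Z_1$ and $Z_2$ place $g-5$ copies of the ruled surface $\mathbb F_1$, each with disjoint sections of squares $-1$ and $1$. Glue consecutive surfaces along the first-order neighbourhoods of sections with isomorphic normal bundles. This is possible because $g-5$ is even. It produces $g-4$ families of tacnodes, with normal degrees $-1,1,\dots,1,-1$.

Each fibre has genus $4+(g-4)=g$ and ample dualizing sheaf. It has no nodes and at most one $A_4$ point. Each tacnode separates it into two curves of genus at least two, and normalizing an $A_4$ point leaves genus $g-2\ge3$. So every fibre lies in $\mathcal U$.

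The normalization sequence for the structure sheaf gives
$$\deg\lambda=4+4+(-1+1-\dots-1)=7 .$$
The dualizing sheaf pulls back to $4\sigma_i+3\phi$ on $Z_i$, which has square $8$. On each $\mathbb F_1$ it pulls back to the sum of the two sections, which has square $0$. Hence $\deg\kappa=16$ and $\deg\delta=68$, and
$$\deg\bigl(13\lambda-(2-\alpha)\delta\bigr)=68\alpha-45 .$$

Suppose that $[45/68,2/3)$ contains no critical value. Then a single model $Y$ equals $\overline M_g(\alpha)$ for all $\alpha$ from slightly below $45/68$ up to, but not including, $2/3$. Its ample polarization is the pushforward of $K+\alpha\delta$, which is affine in $\alpha$. The degree of this polarization on our family is therefore $68\alpha-45$ throughout that range. This is negative for $\alpha<45/68$, a contradiction. ∎
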